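\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\bM{\mathbb{M}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\tSG{\widetilde{SG}}
\def\plog{\prec_{\log}}

\begin{document}
\allowdisplaybreaks

\begin{center}
{\LARGE Complete classification of log-majorizations\\[2mm] between quasi-geometric type matrix means}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
We consider the quasi-extensions $\cM_{\alpha,p}(A,B)=\cM_\alpha(A^p,B^p)^{1/p}$ of five $\alpha$-weighted matrix
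means: the geometric mean, two spectral geometric means, the R\'enyi mean and the Log-Euclidean mean. For every
ordered pair $(\cM,\cN)$ of these and every $\alpha\in(0,\infty)\setminus\{1\}$, we find all $p,q>0$ such that
$\cM_{\alpha,p}(A,B)\plog\cN_{\alpha,q}(A,B)$ for all positive definite $A,B$. For all other $p,q$ the ratio of the
norms is unbounded already on $4\times4$ matrices. We also complete the characterization of the joint
concavity/convexity of $\Tr\cM_{\alpha,p}$. These results settle the six problems stated in a recent paper of Hiai.
\end{abstract}

{\small
\tableofcontents}

\section{Introduction}\label{Sec-1}

Many trace and norm inequalities of Golden--Thompson type come from two log-majorizations. For positive definite
matrices $A,B$ and $0<p\le q$, Araki \cite{Ar} proved
\[
(A^{p/2}B^pA^{p/2})^{1/p}\plog(A^{q/2}B^qA^{q/2})^{1/q},
\]
and Ando and Hiai \cite{AH} proved, for the weighted geometric mean $\#_\alpha$ with $0<\alpha<1$,
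\[
(A^q\#_\alpha B^q)^{1/q}\plog(A^p\#_\alpha B^p)^{1/p}.
\]
Kian and Seo \cite{KS} showed that the latter is reversed for $1<\alpha\le2$.

Hiai \cite{H} placed these results in a common framework. He considered the R\'enyi mean $R_{\alpha,p}$, the quasi
geometric mean $G_{\alpha,p}$, the quasi spectral geometric means $SG_{\alpha,p}$ and $\tSG_{\alpha,p}$, and the
Log-Euclidean mean $LE_\alpha$ (all defined in Section \ref{Sec-2}), and asked exactly when
$\cM_{\alpha,p}\plog\cN_{\alpha,q}$ holds for two of them. The answer for $G$ and $R$ was known from \cite{H19}. For
$0<\alpha<1$, the main theorems of \cite{H}, building on Gan and Tam \cite{GT}, give the answer for the pairs
$(SG,R)$, $(R,SG)$ and $(\tSG,R)$. For many other pairs a gap remained between the sufficient and the necessary
conditions; see \cite[Problems 3.5, 3.8, 3.12 and 3.20]{H}. Seo, Wada and Yamazaki \cite{SWY} narrowed one of the
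gaps, proving $\tSG_{\alpha,p}\plog\tSG_{\alpha,q}$ for $\alpha\le1/2$ and $p/q\le2\alpha$. They too asked whether
$SG_{\alpha,p}\plog SG_{\alpha,q}$ holds for all $0<\alpha<1$ and $p\le q$. This had been asserted in
\cite[Theorem 3.3]{GT}, but the proof there has a gap, as noted in \cite{H,SWY}.

Our main result, Theorem \ref{T-main}, answers Hiai's question for all $25$ ordered pairs and all values of the
parameters. With $r:=p/q$, its new cases include the following.
\begin{itemize}
\item $R_{\alpha,p}\plog\tSG_{\alpha,q}$ holds if and only if either $\alpha\in(0,1/2]\cup(1,2]$ and $r\le2$, or
$\alpha>2$ and $r\le\frac{3\alpha-2}{\alpha(\alpha-1)}$.
\item For $\alpha>1$, $SG_{\alpha,p}\plog R_{\alpha,q}$ holds only if $r\le\alpha$, and $SG_{\alpha,p}\plog LE_\alpha$
fails.
\item For $p\ne q$, $\tSG_{\alpha,p}\plog\tSG_{\alpha,q}$ holds if and only if $\alpha\le1/2$ and $p<q$.
\item For $p\ne q$, $SG_{\alpha,p}\plog SG_{\alpha,q}$ holds if and only if $0<\alpha<1$ and
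$r\le\min\{\frac{\alpha}{1-\alpha},\frac{1-\alpha}{\alpha}\}$. So the assertion in \cite{GT} is false for every
$\alpha\ne1/2$.
\item For $\alpha>2$ and $p\ne q$, $G_{\alpha,p}\plog G_{\alpha,q}$ holds if and only if
$r\le\frac{\alpha}{2(\alpha-1)}$.
\end{itemize}
The new log-majorizations follow from inequalities of Furuta type. Most of the work lies in the necessity part, which
in \cite{H,SWY} was studied with $2\times2$ matrices. We use in addition degenerating families of sizes $3$ and $4$,
and a dilation that reduces the last two items to comparisons with the R\'enyi mean.

The second subject of \cite{H} is the joint concavity/convexity of $\Tr\cM_{\alpha,p}$, where Problems 5.18 and 5.20
of that paper were left open. We show that for $\alpha>1$ the function $\Tr G_{\alpha,p}$ is jointly convex if and
only if $\alpha\le2$ and $1/2\le p\le1$. We also show that $\Tr SG_{\alpha,p}$ and $\Tr\tSG_{\alpha,p}$ are never
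jointly concave when $\alpha\ne1/2$.

The paper is organized as follows. Section \ref{Sec-2} contains definitions and basic tools. Section \ref{Sec-3}
states the classification and proves it in four subsections. Section \ref{Sec-4} treats joint concavity/convexity,
and Section \ref{Sec-5} has concluding remarks. In Appendix \ref{Sec-A} a variant of one of our examples gives the
optimal exponent in a Furuta inequality with negative powers.

\section{Preliminaries}\label{Sec-2}

Let $\bM_n^{++}$ denote the positive definite $n\times n$ matrices, $\|\cdot\|$ the operator norm, and
$e_1,e_2,\dots$ the standard basis vectors. For $X,Y\ge0$ with decreasingly ordered eigenvalues $\lambda_i$, the
\emph{log-majorization} $X\plog Y$ means that $\prod_{i\le k}\lambda_i(X)\le\prod_{i\le k}\lambda_i(Y)$ for all $k$,
with equality for $k=n$. It implies $\Tr X\le\Tr Y$. We write $x\asymp y$ if $x=O(y)$ and $y=O(x)$. Throughout,
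\[
\alpha\in(0,\infty)\setminus\{1\},\qquad\beta:=1-\alpha,\qquad\gamma:=\alpha-1,
\]
and $\gamma$ is used only when $\alpha>1$. Put $A\#_\alpha B:=A^{1/2}(A^{-1/2}BA^{-1/2})^\alpha A^{1/2}$ and
$\#:=\#_{1/2}$. For $A,B>0$ and $p>0$ define
\begin{align*}
R_{\alpha,p}(A,B)&:=(A^{\beta p/2}B^{\alpha p}A^{\beta p/2})^{1/p},\\
G_{\alpha,p}(A,B)&:=(A^p\#_\alpha B^p)^{1/p},\\
SG_{\alpha,p}(A,B)&:=\{(A^{-p}\#B^p)^\alpha A^p(A^{-p}\#B^p)^\alpha\}^{1/p},\\
\tSG_{\alpha,p}(A,B)&:=\{(A^{-p}\#_\alpha B^p)^{1/2}A^{2\beta p}(A^{-p}\#_\alpha B^p)^{1/2}\}^{1/p},\\
LE_{\alpha,p}(A,B)&:=LE_\alpha(A,B):=\exp(\beta\log A+\alpha\log B).
\end{align*}
For $p=1$, the means $SG$ and $\tSG$ were introduced in \cite{LL} and \cite{DTV}, respectively, as weighted versions
of the mean of Fiedler and Pt\'ak \cite{FP}. We usually suppress $\alpha$ and write $R_p$, $G_p$, etc. For fixed
$A>0$ the first four formulas make sense for $B\ge0$ and are continuous in $B$. The following facts are standard or
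immediate from the definitions.

(i)\enspace For $A>0$ and $B\ge0$, the matrix $X=A^{-1}\#B$ is the unique positive semidefinite solution of $XAX=B$.
It has the same range as $B$ and is monotone in $B$.

(ii)\enspace Let $(\cN,c)$ be $(R,0)$, $(G,1)$ or $(\tSG,-1)$, and put $d:=\beta+c\alpha$. Then $\cN_p(A,B)^p$ has the
same eigenvalues as
\begin{align}\label{F-form}
A^{dp/2}(A^{-cp/2}B^pA^{-cp/2})^\alpha A^{dp/2}.
\end{align}
In particular, $SG_{1/2,p}=\tSG_{1/2,p}$ has the same eigenvalues as $R_{1/2,2p}$.

(iii)\enspace (\emph{Transposition}) For $0<\alpha<1$ and $\cM\ne\tSG$, the matrices $\cM_{\alpha,p}(A,B)$ and
$\cM_{1-\alpha,p}(B,A)$ have the same eigenvalues.

(iv)\enspace We have $\cM_p(A,B)=\cM_{p/q}(A^q,B^q)^{1/q}$ and $\cM_p(sA,tB)=s^\beta t^\alpha\cM_p(A,B)$ for
$s,t>0$. All five means have determinant $(\det A)^\beta(\det B)^\alpha$ and commute with antisymmetric tensor powers.

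We write $\cM_p\plog\cN_q$ if $\cM_p(A,B)\plog\cN_q(A,B)$ for all $A,B>0$ of all sizes. By (iv) and the antisymmetric
tensor power technique \cite{AH}, this holds once we know that $\cN_q(A,B)\le I$ implies $\cM_p(A,B)\le I$.

We write $\cM_p\lesssim_n\cN_q$ if there is a constant $C$ such that
\begin{align}\label{F-weak}
\|\cM_p(A,B)\|\le C\|\cN_q(A,B)\|,\qquad A,B\in\bM_n^{++}.
\end{align}
This relation is transitive and is implied by $\plog$. It passes from $n$ to $n-1$: apply it to $A\oplus1$ and
$B\oplus\delta$ and let $\delta\searrow0$. If $\cM,\cN\ne LE$, then \eqref{F-weak} extends to $B\ge0$ by continuity.
Both $\plog$ and $\lesssim_n$ depend on $p,q$ only through
\[
r:=p/q,
\]
so we may take $q=1$ whenever convenient.

We shall use the L\"owner--Heinz inequality and Furuta's inequality \cite{Fu}. The latter says that if $0<D\le E$,
$x,y\ge0$ and $0\le\theta\le1$, then
\begin{align}
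(E^{y/2}D^xE^{y/2})^\theta&\le E^{(x+y)\theta}\quad\mbox{when $(x+y)\theta\le1+y$},\label{F-Fu1}\\
(D^{x/2}E^yD^{x/2})^\theta&\ge D^{(x+y)\theta}\quad\mbox{when $(x+y)\theta\le1+x$}.\label{F-Fu2}
\end{align}

The simplest test pairs have $B$ of rank one; such pairs were also used in \cite{SWY}. Let $B=vv^*$ for a unit vector
$v$, and put $\<A^s\>:=\<v,A^sv\>$. Since $A\#_\alpha vv^*=\<A^{-1}\>^{-\beta}vv^*$, the following four means have
rank one, and
\begin{align}\label{F-rank1}
\|R_p\|^p=\<A^{\beta p}\>,\quad\|G_p\|^p=\<A^{-p}\>^{-\beta},\quad\|SG_p\|^p=\<A^p\>^\beta,\quad
\|\tSG_p\|^p=\<A^p\>^{-\beta}\<A^{2\beta p}\>.
\end{align}

\begin{lemma}\label{L-rank1}
Fix $t>0$ and put $h(s):=\max\{1-t/s,0\}$ for $s>0$. Let $B=vv^*$ with $v=(\sqrt{1-L^{-t}},L^{-t/2})$, and let
$L\to\infty$.
\begin{itemize}
\item[(1)] Let $A=\diag(1,L)$ if $\alpha<1$, and $A=\diag(1,L^{-1})$ if $\alpha>1$. Then
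$\|\cM_p(A,B)\|\asymp L^{|\beta|e(\cM_p)}$, where $e(\cM_p)$ is given by
\[
\begin{array}{c|cccc}
&R_p&G_p&SG_p&\tSG_p\\ \hline
0<\alpha<1&h(\beta p)&0&h(p)&2h(2\beta p)-h(p)\\
\alpha>1&h(\gamma p)&h(p)&0&2h(2\gamma p)
\end{array}
\]
Hence, for $\cM,\cN\ne LE$, the relation $\cM_p\lesssim_2\cN_q$ implies $e(\cM_p)\le e(\cN_q)$ for every $t>0$.
\item[(2)] If $\alpha<1$ and $A=\diag(1,L^{-1})$, then $\|G_p(A,B)\|\asymp L^{-\beta h(p)}$. If $\alpha>1$ and
$A=\diag(1,L)$, then $\|SG_p(A,B)\|\asymp L^{-\gamma h(p)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $\<v,\diag(1,L)^sv\>=1-L^{-t}+L^{s-t}$ is $\asymp L^{sh(s)}$ for $s>0$ and tends to $1$ for $s<0$.
Insert this in \eqref{F-rank1}.
\end{proof}

\section{Log-majorizations}\label{Sec-3}

For $0<\alpha<1$ put $m:=\min\{\alpha,1-\alpha\}$. For $\alpha>1$ put
\[
a:=\min\Bigl\{\frac\alpha2,\alpha-1\Bigr\},\qquad
b:=\min\Bigl\{\frac2\alpha,\frac1{\alpha-1}\Bigr\},\qquad
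\rho:=\min\Bigl\{2,\frac{3\alpha-2}{\alpha(\alpha-1)}\Bigr\}.
\]
In each of the last three minima the two terms change order at $\alpha=2$, and we have
\begin{align}\label{F-prod}
\alpha b=\min\Bigl\{2,\frac\alpha\gamma\Bigr\},\qquad
\alpha\rho=\min\Bigl\{2\alpha,\frac{3\alpha-2}\gamma\Bigr\},\qquad
a\rho=\min\Bigl\{2\gamma,\frac{3\alpha-2}{2\gamma}\Bigr\}.
\end{align}
We first collect the known log-majorizations on which we rely.

\begin{theorem}\label{T-known}
Let $p,q>0$ and $r=p/q$.
\begin{itemize}
\item[(a)] $LE\plog R_p\plog R_q$ if $r\le1$.
\item[(b)] $G_p\plog G_q\plog LE$ if $0<\alpha<1$ and $r\ge1$.
\item[(c)] $G_p\plog G_q$ if $1<\alpha\le2$ and $r\le1$.
\item[(d)] For $\alpha>1$, $G_p\plog R_q$ if $r\le a$, and $R_p\plog G_q$ if $r\le b$.
\item[(e)] For $0<\alpha<1$, $R_p\plog SG_q$ if $r\le1/(1-m)$.
\item[(f)] For $0<\alpha<1$, $SG_p\plog R_q$ if $r\le m$, and $\tSG_p\plog R_q$ if $r\le\alpha$.
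\item[(g)] For $\alpha>1$, $SG_p\plog R_q$ if $r\le\alpha$.
\end{itemize}
\end{theorem}

Here (a) and (b) are from \cite{Ar,AH}, (c) is from \cite{KS}, (d) is \cite[Proposition 5.1]{H19}, and (e) is
\cite[Theorem 3.7]{GT}. Items (f) and (g) are in \cite[Theorems 3.3, 3.4 and 3.6]{H}. Our main result is the
following.

\begin{theorem}\label{T-main}
Let $\alpha\in(0,\infty)\setminus\{1\}$, $p,q>0$, and $\cM,\cN\in\{R,G,SG,\tSG,LE\}$. Fix any $n\ge4$. The following
conditions are equivalent:
\begin{itemize}
\item[(i)] $\cM_{\alpha,p}(A,B)\plog\cN_{\alpha,q}(A,B)$ for all $A,B>0$ of all sizes;
\item[(ii)] $\Tr\cM_{\alpha,p}(A,B)\le\Tr\cN_{\alpha,q}(A,B)$ for all $A,B\in\bM_n^{++}$;
\item[(iii)] $\|\cM_{\alpha,p}(A,B)\|/\|\cN_{\alpha,q}(A,B)\|$ is bounded on $\bM_n^{++}\times\bM_n^{++}$;
\item[(iv)] $r=p/q$ satisfies the condition in row $\cM$ and column $\cN$ of Table \ref{Tab-1} (for $0<\alpha<1$) or
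Table \ref{Tab-2} (for $\alpha>1$).
\end{itemize}
The same holds for $n=3$, except possibly when $(\cM,\cN)=(SG,\tSG)$ and $\alpha>2$.
\end{theorem}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\cM\backslash\cN$&$G$&$LE$&$R$&$SG$&$\tSG$, $\alpha\le\frac12$&$\tSG$, $\alpha>\frac12$\\ \hline
$G$&$r\ge1$&all&all&all&all&none\\ \hline
$LE$&none&all&all&all&all&none\\ \hline
$R$&none&none&$r\le1$&$r\le\frac1{1-m}$&$r\le2$&none\\ \hline
$SG$&none&none&$r\le m$&$r\le\frac m{1-m}$ or $r=1$&$r\le1$&none\\ \hline
$\tSG$&none&none&$r\le\alpha$&$r\le\frac\alpha{1-m}$&$r\le1$&$r=1$\\ \hline
\end{tabular}
\caption{The case $0<\alpha<1$.}\label{Tab-1}
\bigskip
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\cM\backslash\cN$&$SG$&$LE$&$R$&$G$&$\tSG$\\ \hline
$SG$&$r=1$&none&$r\le\alpha$&$r\le\alpha b$&$r\le\alpha\rho$\\ \hline
$LE$&none&all&all&all&all\\ \hline
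$R$&none&none&$r\le1$&$r\le b$&$r\le\rho$\\ \hline
$G$&none&none&$r\le a$&$r\le\min\{1,\frac\alpha{2(\alpha-1)}\}$ or $r=1$&$r\le a\rho$\\ \hline
$\tSG$&none&none&none&none&$r=1$\\ \hline
\end{tabular}
\caption{The case $\alpha>1$.}\label{Tab-2}
\end{table}

The implications (i)$\implies$(ii)$\implies$(iii) are clear. We prove (iv)$\implies$(i) in Section \ref{Sec-3.1} and
(iii)$\implies$(iv) in Sections \ref{Sec-3.2}--\ref{Sec-3.4}. The necessity proof covers every entry, including those
already known, since (iii) is weaker than the hypothesis used in \cite{H,H19}.

\subsection{$\cM_{\alpha,p}\plog\tSG_{\alpha,q}$ and the sufficiency part}\label{Sec-3.1}

The operator inequality behind part (1) of the next proposition already occurs in a proof in \cite[Section 3]{SWY}.

\begin{proposition}\label{P-small}
Let $0<\alpha\le1/2$.
\begin{itemize}
\item[(1)] $R_p\plog\tSG_q$ if $r\le2$.
\item[(2)] $\tSG_p\plog\tSG_q$ if $r\le1$.
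\item[(3)] $SG_p\plog\tSG_q$ if $r\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\alpha=1/2$ all three follow from fact (ii) of Section \ref{Sec-2} and Theorem \ref{T-known}(a). Let
$\alpha<1/2$ and $q=1$, and assume $\tSG_1(A,B)\le I$. Put
\[
\kappa:=1-2\alpha,\qquad W:=A^{1/2}BA^{1/2},\qquad D:=W^\alpha,\qquad E:=A^{-\kappa},\qquad
x:=\frac1\alpha,\qquad y:=\frac1\kappa.
\]
By \eqref{F-form} the assumption says that $D\le E$. Note that $W=D^x$, $A^{-1}=E^y$ and $x+y=\beta/(\alpha\kappa)$.

(1)\enspace We have $B=E^{y/2}D^xE^{y/2}$ and $2\alpha(x+y)=1+y$. So \eqref{F-Fu1} gives
$B^{2\alpha}\le E^{1+y}=A^{-2\beta}$, that is, $R_2(A,B)\le I$. Hence $R_2\plog\tSG_1$, and Theorem \ref{T-known}(a)
covers $p<2$.

(2)\enspace Every number in $(0,1]$ is a product of numbers in $[\alpha/\beta,1]$. By transitivity we may therefore
assume $\alpha/\beta\le p\le1$. Then $1-p\le\kappa/\beta$, so that
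\[
x':=x-(x+y)(1-p)\ge0.
\]
In particular \eqref{F-Fu2} applies with $\theta=1-p$, and we obtain
\[
A^{1/2}B^pA^{1/2}=A\#_pW=W\#_{1-p}A=D^{x/2}(D^{x/2}E^yD^{x/2})^{-(1-p)}D^{x/2}\le D^{x'}.
\]
With $y':=y(1-p)$ this gives $A^{p/2}B^pA^{p/2}\le E^{y'/2}D^{x'}E^{y'/2}$. Since $(x'+y')\alpha=p\le1+y'$, the
L\"owner--Heinz inequality and \eqref{F-Fu1} yield
\[
(A^{p/2}B^pA^{p/2})^\alpha\le E^p=A^{-\kappa p}.
\]
This is $\tSG_p(A,B)\le I$.

(3)\enspace We have $X:=A^{-1}\#B=E^{y/2}D^{x/2}E^{y/2}$ and $2\alpha(x/2+y)=y$. By \eqref{F-Fu1},
$X^{2\alpha}\le E^y=A^{-1}$, that is, $SG_1(A,B)\le I$. Thus $SG_p\plog\tSG_p$ for every $p$, and (2) finishes the
proof.
\end{proof}

The next proposition is a consequence of the Furuta inequalities with negative powers \cite{FFK,Ta}. The case we need
has a short proof, which we include.

\begin{proposition}\label{P-large}
If $\alpha>1$ and $r\le\rho$, then $R_p\plog\tSG_q$.
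\end{proposition}

\begin{proof}
Put $\kappa:=2\alpha-1$ and $W:=A^{1/2}BA^{1/2}$, and assume $\tSG_1(A,B)\le I$, that is, $W^\alpha\le A^\kappa$. Let
$P(s)$ be the statement $B^s\le A^{s\gamma/\alpha}$. Then $P(\alpha\rho)$ says that $R_\rho(A,B)\le I$, so by
Theorem \ref{T-known}(a) it suffices to prove $P(\alpha\rho)$.

We claim that $P(s-2)$ implies $P(s)$ for $2\le s\le\alpha\rho$. Put $u:=1-(s-2)\gamma/\alpha$. By \eqref{F-prod} we
have $0\le u\le1<\kappa$ and
\[
\theta:=\frac{2\kappa-u\alpha}{\alpha\kappa}=\frac{\alpha+s\gamma}{\alpha\kappa}\in(0,1].
\]
The L\"owner--Heinz inequality gives $A^{-u}\le W^{-u\alpha/\kappa}$ and $W^{\alpha\theta}\le A^{\kappa\theta}$. Hence
\[
B^s\le BA^{1-u}B=A^{-1/2}WA^{-u}WA^{-1/2}\le A^{-1/2}W^{\alpha\theta}A^{-1/2}\le A^{\kappa\theta-1}
=A^{s\gamma/\alpha},
\]
which proves the claim. Now $2<\alpha\rho\le4$ and $P(0)$ is trivial. So we get $P(2)$, then $P(\alpha\rho-2)$ by
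L\"owner--Heinz, and then $P(\alpha\rho)$.
\end{proof}

\begin{proof}[Proof of (iv)$\implies$(i) in Theorem \ref{T-main}]
The case $\cM_p=\cN_q$ is trivial. The entries not contained in Theorem \ref{T-known} or in the two propositions are
obtained by passing through a R\'enyi mean.

Let $0<\alpha<1$. We have $G_p\plog LE\plog R_s$ for all $s>0$. Taking $s$ small gives the entries ``all''. The two
remaining entries come from
\[
SG_p\plog R_{p/m},\qquad\tSG_p\plog R_{p/\alpha},\qquad R_s\plog SG_q\quad(s\le q/(1-m)).
\]

Let $\alpha>1$. Compose one of $LE\plog R_s$, $SG_p\plog R_{p/\alpha}$, $G_p\plog R_{p/a}$ with one of
$R_s\plog G_q$ ($s\le bq$), $R_s\plog\tSG_q$ ($s\le\rho q$). Since $ab=\alpha/(2\gamma)$ for $\alpha\ge2$, this gives
all the remaining entries.
\end{proof}

\subsection{A dilation}\label{Sec-3.2}

The following lemma shows that, at the cost of one extra dimension, an upper bound by $SG_1$ or $G_1$ can be turned
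into an upper bound by a smaller R\'enyi mean.

\begin{lemma}\label{L-dil}
\
\begin{itemize}
\item[(1)] Let $0<\alpha<1$ and $p<1$. If $SG_p\lesssim_3SG_1$, then $SG_p\lesssim_2R_{1/\beta}$.
\item[(2)] Let $\alpha>1$, and let $\cM_p$ be either $G_p$ with $p<1$ or $SG_p$ with any $p>0$. If
$\cM_p\lesssim_3G_1$, then $\cM_p\lesssim_2R_{1/\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $[Y]$ for the upper left $2\times2$ block of a $3\times3$ matrix $Y$. For $A\in\bM_3^{++}$ and
$B_0\in\bM_2^{++}$ we have
\begin{equation}\label{F-comp}
\begin{aligned}
SG_p(A,B_0\oplus0)&=SG_p([A^p]^{1/p},B_0)\oplus0,\\
G_p(A,B_0\oplus0)&=G_p([A^{-p}]^{-1/p},B_0)\oplus0\qquad(\alpha>1).
\end{aligned}
\end{equation}
The first formula holds because $([A^p]^{-1}\#B_0^p)\oplus0$ solves $XA^pX=B_0^p\oplus0$. The second follows from the
identity $A\#_\alpha B=B^{1/2}(B^{1/2}A^{-1}B^{1/2})^\gamma B^{1/2}$.

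Put $\sigma:=1$ and $\cN:=SG$ in case (1), and $\sigma:=-1$ and $\cN:=G$ in case (2). In case (1) let $\cM_p:=SG_p$.
Let $C$ be the constant in $\cM_p\lesssim_3\cN_1$. By homogeneity it suffices to show that $\|\cM_p(A_0,B_0)\|\le C$
whenever $A_0,B_0\in\bM_2^{++}$ and $\|R_{1/|\beta|}(A_0,B_0)\|=1$. The last condition means that
\[
P:=A_0^\sigma\le Q:=B_0^{-\alpha/|\beta|}
\]
and that $Q-P$ is singular. So $Q-P=yy^*$ for some vector $y$. For $L>0$ define
\[
P_L:=\begin{bmatrix}Q&Ly\\Ly^*&L^2\end{bmatrix},\qquad A_L:=P_L^\sigma.
\]
The Schur complement of $L^2$ in $P_L$ is $P$. Hence $P_L>0$, and $P_L^{-1}\to P^{-1}\oplus0$ as $L\to\infty$. We
claim that
\begin{align}\label{F-lim}
[P_L^s]\to P^s\qquad\mbox{for $s<0$ and for $0<s<1$}.
\end{align}
For $s<0$ this is the continuity of the functional calculus. For $0<s<1$ and $K>\|P\|$ put
$\varphi(x):=\min\{x,K\}^s$. Since $\varphi(1/x)$ extends continuously to $x=0$, we have
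$[\varphi(P_L)]\to\varphi(P)=P^s$. Moreover, $0\le x^s-\varphi(x)\le K^{s-1}x$, so
\[
0\le[P_L^s]-[\varphi(P_L)]\le K^{s-1}Q.
\]
Letting $L\to\infty$ and then $K\to\infty$ proves \eqref{F-lim}.

Since $[A_L^\sigma]=Q$, formula \eqref{F-comp} gives
\[
\cN_1(A_L,B_0\oplus0)=\cN_1(B_0^{-\alpha/\beta},B_0)\oplus0=I_2\oplus0.
\]
Therefore $\|\cM_p(A_L,B_0\oplus0)\|\le C$ for all $L$. On the other hand, \eqref{F-comp} and \eqref{F-lim} show that
$\cM_p(A_L,B_0\oplus0)\to\cM_p(A_0,B_0)\oplus0$. Here \eqref{F-lim} is used with $s=p$, except for $SG_p$ in case (2),
where $s=-p$.
\end{proof}

\subsection{The necessity part for $0<\alpha<1$}\label{Sec-3.3}

In this subsection $\lesssim$ stands for $\lesssim_3$. We show that $\cM_p\lesssim\cN_q$ implies the condition in
Table \ref{Tab-1}.

{\it Step 1: small $t$}.\enspace
For small $t$, the exponents in Lemma \ref{L-rank1}(1) are $e(G_p)=0$ and
\[
e(R_p)=1-\frac t{\beta p},\qquad e(SG_p)=1-\frac tp,\qquad e(\tSG_p)=1-\frac{\alpha t}{\beta p}.
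\]
So none of $R_p,SG_p,\tSG_p$ is $\lesssim G_q$. Comparing the coefficients of $t$ gives
\begin{itemize}
\item $r\le1$ for $(R,R)$, $(SG,SG)$ and $(\tSG,\tSG)$;
\item $r\le1/\beta$ for $(R,SG)$, and $r\le\beta$ for $(SG,R)$;
\item $r\le\alpha$ for $(\tSG,R)$, and $r\le\alpha/\beta$ for $(\tSG,SG)$.
\end{itemize}
By transposition the second item improves to $r\le1/(1-m)$ and $r\le m$, respectively. Lemma \ref{L-rank1}(2) gives
$r\ge1$ for $(G,G)$. This step uses only $\lesssim_2$.

{\it Step 2: larger $t$}.\enspace
If $\alpha\le1/2$, take $t=2\beta q\ge q$. Then $e(\tSG_q)=0$, so $R_p\lesssim\tSG_q$ forces $\beta p\le t$, that is,
$r\le2$.

If $\alpha>1/2$, take $2\beta q\le t<q$. Then $e(\tSG_q)=-h(q)<0$, so none of $R_p,G_p,SG_p$ is $\lesssim\tSG_q$. If
$p<q$, we can also arrange $t\ge p$, and then $e(\tSG_p)=0$. Thus only $r=1$ is possible for $(\tSG,\tSG)$.

{\it Step 3: $SG$ and $\tSG$}.\enspace
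Fix $B\in\bM_2^{++}$, put $N_p:=\<e_1,B^pe_1\>^{1/p}$, and let $A=\diag(1,\delta)$ with $\delta\searrow0$. By
transposition and \eqref{F-rank1}, $\|SG_p(A,B)\|\to N_p^\alpha$. Also
$\|A^{p/2}B^pA^{p/2}\|^{\alpha/p}\to N_p^\alpha$. In \eqref{F-form} for $\tSG$, the outer factor
$A^{(1-2\alpha)p/2}$ is $\le I$ if $\alpha\le1/2$ and $\ge I$ if $\alpha>1/2$. Hence
\[
\limsup_{\delta\searrow0}\|\tSG_p(A,B)\|\le N_p^\alpha\quad(\alpha\le1/2),\qquad
\liminf_{\delta\searrow0}\|\tSG_p(A,B)\|\ge N_p^\alpha\quad(\alpha>1/2).
\]
Suppose that $SG_p\lesssim\tSG_q$ with $\alpha\le1/2$, or that $\tSG_p\lesssim SG_q$ with $\alpha>1/2$. Then
$N_p/N_q$ is bounded in $B$. By the proof of Lemma \ref{L-rank1}, a suitable family of $B$'s has
$N_p/N_q\asymp L^{h(p)-h(q)}$, so $r\le1$. With Steps 1 and 2 this settles $(SG,\tSG)$ and $(\tSG,SG)$.

{\it Step 4: the pair $(SG,SG)$}.\enspace
Let $SG_p\lesssim SG_1$ with $p<1$. By Lemma \ref{L-dil}(1), $SG_p\lesssim_2R_{1/\beta}$, and Step 1 gives
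$\beta p\le m\le\alpha$. By transposition also $\alpha p\le\beta$. Hence $p\le m/(1-m)$.

{\it Step 5: the Log-Euclidean mean}.\enspace
If $\cM_p\lesssim LE$, then $\cM_p\lesssim R_q$ for every $q$ by Theorem \ref{T-known}(a). This excludes
$\cM=R,SG,\tSG$. If $LE\lesssim\cN_q$, then $G_p\lesssim\cN_q$ for every $p$ by Theorem \ref{T-known}(b). This
excludes $\cN=G$, and also $\cN=\tSG$ when $\alpha>1/2$. All entries of Table \ref{Tab-1} are now established.
\qed

\subsection{The necessity part for $\alpha>1$}\label{Sec-3.4}

Let $\eps\searrow0$, and put
\[
\mu:=\eps^{\gamma/\alpha},\qquad A:=A_1\oplus\eps I_k,
\]
where $A_1>0$ is fixed. Note that $\eps<\mu$ and $\mu/\eps=\eps^{-1/\alpha}$. We split vectors as
$\xi=\xi'\oplus\xi''$ according to the two blocks. The next lemma says that $G_p$ or $SG_p$ can stay bounded only if
the top eigenvector of $B$ has a very small component in the second block.

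\begin{lemma}\label{L-loc}
Let $B=B(\eps)\ge0$ satisfy $\|B\|\asymp1$, and assume that its nonzero eigenvalues are at least $c_0\mu$ for a
constant $c_0>0$. Let $v$ be a unit eigenvector of $B$ for the eigenvalue $\|B\|$, and let $w=w(\eps)$ be a unit vector
in the range of $B$.
\begin{itemize}
\item[(1)] If $k=1$, $w'\to0$ and $\|G_p(A,B)\|=O(1)$, then $v''=O(\mu^p)$.
\item[(2)] If $w'=0$ and $\|SG_p(A,B)\|=O(1)$, then the range of $B$ contains a unit vector $\xi$ such that
\[
\xi'=O(\eps^{p/2}),\qquad\<v'',\xi''\>=O(\mu^{p/2}).
\]
In particular, $v''=O(\mu^{p/2})$ when $k=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $B^p\ge(c_0\mu)^pww^*$.

(1)\enspace Let $u$ be the largest eigenvalue of $U:=A^{-p/2}B^pA^{-p/2}$, with unit eigenvector $\zeta$. The last
diagonal entry of $U$ shows that $u\ge c_0^p|w''|^2\eps^{-p/\alpha}$. For small $\eps$,
\[
\|G_p(A,B)\|^p=\|A^{p/2}U^\alpha A^{p/2}\|\ge u^\alpha\|A^{p/2}\zeta\|^2\ge u^\alpha\eps^p.
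\]
Hence $u\asymp\eps^{-p/\alpha}$ and $\|A^{p/2}\zeta\|=O(\eps^{p/2})$. Put $\xi:=\eps^{p/2}A^{-p/2}\zeta$. Then
$\xi'=O(\eps^p)$, $|\xi''|=|\zeta''|\to1$, and
\[
B^p\xi=u\eps^{p/2}A^{p/2}\zeta=O(u\eps^p)=O(\mu^p).
\]
So $\<v,\xi\>=\|B\|^{-p}\<v,B^p\xi\>=O(\mu^p)$, which gives $v''=O(\mu^p)$.

(2)\enspace Let $x$ be the largest eigenvalue of $X:=A^{-p}\#B^p$, with unit eigenvector $\xi$. Then $\xi$ lies in
the range of $B$. Since $Aw=\eps w$, monotonicity gives
\[
X\ge A^{-p}\#\bigl((c_0\mu)^pww^*\bigr)=(c_0\mu/\eps)^{p/2}ww^*,
\]
so $x^{-2}=O(\eps^{p/\alpha})$. From $XA^pX=B^p$ we obtain
\[
\|SG_p(A,B)\|^p\ge\<\xi,X^\alpha A^pX^\alpha\xi\>=x^{2\alpha}\<\xi,A^p\xi\>=x^{2\gamma}\<\xi,B^p\xi\>.
\]
Therefore $\<\xi,A^p\xi\>=O(\eps^p)$ and $\<\xi,B^p\xi\>=O(\mu^p)$. The first bound gives $\xi'=O(\eps^{p/2})$, and
the second gives $\<v,\xi\>=O(\mu^{p/2})$. As $\eps<\mu$, the assertion follows.
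\end{proof}

To find $v''$ in examples, write $B=[B_{ij}]_{i,j=1}^2$ in block form. If $B_{22}\to0$, the eigenvalue equation gives
\begin{align}\label{F-v}
v''=(\|B\|-B_{22})^{-1}B_{21}v'.
\end{align}

\begin{example}\label{E-2}\rm
Let $A=\diag(1,\eps)$, and let $(\cN,c)$ and $d$ be as in \eqref{F-form}. Thus $d=-\gamma$, $1$, $1-2\alpha$ for
$\cN=R$, $G$, $\tSG$, respectively. Let $u_1=(\cos\theta,\sin\theta)$ and $u_2=(-\sin\theta,\cos\theta)$, where
$\sin\theta=\eps^{|d|/2}$ and $0<\theta<\pi/2$. Set
\[
B:=A^{c/2}(u_1u_1^*+\eps^{-d/\alpha}u_2u_2^*)A^{c/2}.
\]
By \eqref{F-form},
\[
\Tr\cN_1(A,B)=\Tr A^d(u_1u_1^*+\eps^{-d}u_2u_2^*)=2\cos^2\theta+(\eps^d+\eps^{-d})\sin^2\theta\le4.
\]
Moreover, $\det B=\mu$, $B_{11}\to1$, and
\[
|B_{21}|=\eps^{c/2}|1-\eps^{-d/\alpha}|\sin\theta\cos\theta\asymp\mu^\omega,\qquad
\omega:=\frac\alpha2,\ 1,\ \alpha\quad\mbox{for }\cN=R,\ G,\ \tSG.
\]
Hence $B_{22}\to0$, the eigenvalues of $B$ are $\asymp1$ and $\asymp\mu$, and $|v''|\asymp\mu^\omega$ by
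\eqref{F-v}. Lemma \ref{L-loc} with $w=e_2$ shows that
\begin{align}\label{F-E2}
G_p\lesssim_2\cN_1\implies p\le\omega,\qquad SG_p\lesssim_2\cN_1\implies p\le2\omega.
\end{align}
\end{example}

\begin{example}\label{E-34}\rm
Let $k=1$ or $2$, and define $A_1$ by $A_1^{-1/2}=\begin{bmatrix}2&1\\1&2\end{bmatrix}$. Put
\[
f_1:=2e_1+e_2,\qquad f_2:=e_1+2e_2,\qquad g:=e_3+\eps^{1/2}f_2,\qquad z:=(e_3+e_4)/\sqrt2,
\]
where $z$ is used only for $k=2$, and set
\[
B:=\begin{cases}f_1f_1^*+\mu gg^*&(k=1),\\f_1f_1^*+\mu gg^*+\mu zz^*&(k=2).\end{cases}
\]
We have $A^{1/2}f_1=e_1$, $A^{1/2}g=\eps^{1/2}(e_2+e_3)$ and $A^{1/2}z=\eps^{1/2}z$. So
$A^{1/2}BA^{1/2}=e_1e_1^*+\mu\eps Z$ for a fixed $Z\ge0$ with $Ze_1=0$. Since $(\mu\eps)^\alpha=\eps^{2\alpha-1}$,
\[
\Tr\tSG_1(A,B)=\Tr A^{1-2\alpha}(e_1e_1^*+\eps^{2\alpha-1}Z^\alpha)=O(1).
\]
The vectors $f_1,g,z$ converge to the linearly independent vectors $f_1,e_3,z$. Hence the nonzero eigenvalues of $B$
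are at least a constant times $\mu$. As $B\to f_1f_1^*$, we have $\|B\|\to5$, and we may take $v\to f_1/\sqrt5$. Now
$B_{21}=\mu\eps^{1/2}e_3f_2^*$ and $\<f_2,f_1\>=4$, so \eqref{F-v} gives
\begin{align}\label{F-v34}
v''=\mu^{(3\alpha-2)/(2\gamma)}\Bigl(\frac4{5\sqrt5}\,e_3+o(1)\Bigr).
\end{align}
For $k=1$, Lemma \ref{L-loc}(1) with $w=g/\|g\|$ shows that
\begin{align}\label{F-E3}
G_p\lesssim_3\tSG_1\implies p\le\frac{3\alpha-2}{2\gamma}.
\end{align}

Next let $k=2$, and assume $SG_p\lesssim_4\tSG_1$ with $p>1$. Apply Lemma \ref{L-loc}(2) with $w=z$, and write the
resulting unit vector as $\xi=c_1f_1+c_2g+c_3z$. Then
\[
\xi'=c_1f_1+c_2\eps^{1/2}f_2=O(\eps^{p/2}).
\]
Since $f_1,f_2$ are independent and $p>1$, we get $c_1,c_2\to0$, and hence $|c_3|\to1$. As $\<e_3,z\>\ne0$, it follows
from \eqref{F-v34} that $|\<v'',\xi''\>|\asymp\mu^{(3\alpha-2)/(2\gamma)}$. Therefore
\begin{align}\label{F-E4}
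SG_p\lesssim_4\tSG_1\implies p\le\frac{3\alpha-2}\gamma,
\end{align}
the conclusion being trivial for $p\le1$.
\end{example}

The last example uses three different scales.

\begin{example}\label{E-TT}\rm
Let $L\to\infty$, and set
\[
A:=\diag(L^4,L^2,L),\qquad B:=ff^*+gg^*,\qquad f:=(1,1,0),\quad g:=(-L^{-2},1,1).
\]
Since $\<f,Ag\>=0$, the vectors $A^{1/2}f$ and $A^{1/2}g$ are orthogonal. Hence
\[
\Tr\tSG_1(A,B)=\<f,Af\>^\gamma\<f,A^{-2\gamma}f\>+\<g,Ag\>^\gamma\<g,A^{-2\gamma}g\>\to2.
\]
The limit $B_\infty$ of $B$ has eigenvalues $3,1,0$, with eigenvectors $(1,2,1)$, $(1,0,-1)$, $(1,-1,1)$. So for
$p\ne1$,
\[
(B_\infty^p)_{11}=\frac{3^p}6+\frac12>0,\qquad(B_\infty^p)_{31}=\frac{3^p}6-\frac12\ne0.
\]
Put $W:=A^{p/2}B^pA^{p/2}$. Then $L^{-4p}W\to(B_\infty^p)_{11}e_1e_1^*$. Thus $\|W\|\asymp L^{4p}$, and we may choose
a unit eigenvector $\zeta$ for $\|W\|$ with $\zeta\to e_1$. The third coordinate of the eigenvalue equation reads
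\[
\|W\|\zeta_3=L^{5p/2}\bigl((B_\infty^p)_{31}+o(1)\bigr),
\]
so $|\zeta_3|\asymp L^{-3p/2}$. By \eqref{F-form},
\[
\|\tSG_p(A,B)\|^p\ge L^{(1-2\alpha)p}\<e_3,W^\alpha e_3\>\ge L^{(1-2\alpha)p}\|W\|^\alpha|\zeta_3|^2
\asymp L^{2\gamma p}\to\infty.
\]
Therefore $\tSG_p\lesssim_3\tSG_1$ holds only for $p=1$.
\end{example}

\begin{proof}[Proof of (iii)$\implies$(iv) in Theorem \ref{T-main} for $\alpha>1$]
Take $q=1$, so that $r=p$. We write $\lesssim$ for $\lesssim_3$ and go through the columns of Table \ref{Tab-2}.

{\it Column $R$}.\enspace
Lemma \ref{L-rank1}(1) gives $p\le1$ for $\cM=R$ and $p\le\gamma$ for $\cM=G$. It also excludes $\cM=\tSG$, because
$e(\tSG_p)\to2$ as $t\searrow0$. By \eqref{F-E2}, $p\le\alpha/2$ for $\cM=G$ and $p\le\alpha$ for $\cM=SG$. Only
$\lesssim_2$ has been used.

{\it Column $LE$}.\enspace
If $\cM_p\lesssim LE$, then $\cM_p\lesssim R_s$ for every $s>0$. By column $R$ this forces $\cM=LE$.

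{\it Column $G$}.\enspace
Lemma \ref{L-rank1}(1) excludes $\cM=\tSG$, and gives $p\le1/\gamma$ for $\cM=R$ and $p\le1$ for $\cM=G$.
\begin{itemize}
\item If $SG_p\lesssim G_1$, then $p\le2$ by \eqref{F-E2}. Also $SG_p\lesssim_2R_{1/\gamma}$ by Lemma \ref{L-dil}(2),
so $\gamma p\le\alpha$ by column $R$. Thus $p\le\alpha b$.
\item If $R_p\lesssim G_1$, then $SG_{\alpha p}\lesssim G_1$ by Theorem \ref{T-known}(g). Thus $p\le b$.
\item If $G_p\lesssim G_1$ with $p<1$, then $G_p\lesssim_2R_{1/\gamma}$ by Lemma \ref{L-dil}(2). Thus
$\gamma p\le\alpha/2$ by column $R$.
\end{itemize}

{\it Column $\tSG$}.\enspace
The entry $\cM=\tSG$ is Example \ref{E-TT}.
\begin{itemize}
\item If $G_p\lesssim\tSG_1$, then Lemma \ref{L-rank1}(1) with $t=2\gamma$ gives $p\le2\gamma$. With \eqref{F-E3} and
\eqref{F-prod} we get $p\le a\rho$.
\item If $R_p\lesssim\tSG_1$, then $G_{ap}\lesssim\tSG_1$ by Theorem \ref{T-known}(d). Thus $p\le\rho$.
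\item If $SG_p\lesssim\tSG_1$, then $p\le2\alpha$ by \eqref{F-E2}, which is the required bound for $\alpha\le2$. For
$\alpha>2$ the required bound is \eqref{F-E4}. This is the only place where size $4$ is used.
\end{itemize}

{\it Column $SG$}.\enspace
Lemma \ref{L-rank1}(1) excludes $\cM=R,G,\tSG$. If $SG_p\lesssim SG_1$, then $p\ge1$ by Lemma \ref{L-rank1}(2). Also
$SG_p\lesssim R_{1/\alpha}$ by Theorem \ref{T-known}(g), so $p\le1$ by column $R$.

It remains to exclude $\cM=LE$. Let $A=\diag(1,L)$, let $v$ be as in Lemma \ref{L-rank1} with $t=1/2$, and put
$B=vv^*+\delta(I-vv^*)$. For every $\delta>0$,
\[
\|LE(A,B)\|\ge\exp\<v,(\beta\log A+\alpha\log B)v\>=\exp(-\gamma L^{-1/2}\log L),
\]
which tends to $1$ as $L\to\infty$. But $\lim_{\delta\searrow0}\|SG_1(A,B)\|\asymp L^{-\gamma/2}$ by
Lemma \ref{L-rank1}(2). So $LE\lesssim SG_1$ fails, and the proof of Theorem \ref{T-main} is complete.
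\end{proof}

\section{Joint concavity/convexity}\label{Sec-4}

In this section, joint concavity or convexity is meant on $\bM_n^{++}\times\bM_n^{++}$ for every $n$. The scalar case
shows that $\Tr\cM_{\alpha,p}$ can be jointly concave only for $\alpha<1$ and jointly convex only for $\alpha>1$. The
R\'enyi mean was settled by Zhang \cite{Zh}. By \cite[Section 5.3]{H}, the cases still open are the convexity of
$\Tr G_{\alpha,p}$ and the concavity of $\Tr SG_{\alpha,p}$ and $\Tr\tSG_{\alpha,p}$. We shall use the following known
results.
\begin{itemize}
\item[(a)] For any matrix $Z$ and $1\le s\le2$, the function $B\mapsto\Tr(Z^*B^sZ)^{1/s}$ is convex
\cite[Theorem 1.1]{CL}.
\item[(b)] For an operator mean $\sigma$, strictly positive linear maps $\Phi,\Psi$ and $0<p\le1$, the function
$(A,B)\mapsto\Tr\{\Phi(A^p)\,\sigma\,\Psi(B^p)\}^{1/p}$ is jointly concave \cite[Theorem 3.2]{H13}.
\item[(c)] If $\alpha>1$ and $\Tr G_{\alpha,p}$ is jointly convex, then $1/2\le p\le1$ \cite[Proposition 5.16(1)]{H}.
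\item[(d)] $\Tr R_{1/2,2p}$ is jointly concave if and only if $p\le1$; see \cite{Zh}.
\end{itemize}

In \cite[Proposition 5.16]{H} the next theorem was obtained for $\alpha=2$ and for $p=1$. Our proof of the `if' part
follows Zhang's variational method \cite{Zh}.

\begin{theorem}\label{T-convex}
Let $\alpha>1$ and $p>0$. Then $\Tr G_{\alpha,p}$ is jointly convex if and only if $\alpha\le2$ and $1/2\le p\le1$.
\end{theorem}

\begin{proof}
Assume that $\alpha\le2$ and $1/2\le p\le1$. With $C:=B^p\#_\gamma A^p$ we have $A^p\#_\alpha B^p=B^pC^{-1}B^p$. For
invertible $Z$, apply H\"older's inequality for Schatten norms to $B^pZ=(B^pC^{-1/2})(C^{1/2}Z)$. This gives
\[
\Tr(Z^*B^{2p}Z)^{1/(2p)}\le\bigl\{\Tr(B^pC^{-1}B^p)^{1/p}\cdot\Tr(Z^*CZ)^{1/p}\bigr\}^{1/2}
\le\frac{\Tr G_p(A,B)+\Tr(Z^*CZ)^{1/p}}2.
\]
Equality holds for $Z=C^{-1}B^p$, since then $B^pZ=Z^*CZ=B^pC^{-1}B^p$. By the congruence invariance of $\#_\gamma$ we
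obtain
\[
\Tr G_p(A,B)=\max_{Z\ \mathrm{invertible}}\Bigl\{2\,\Tr(Z^*B^{2p}Z)^{1/(2p)}
-\Tr\bigl((Z^*B^pZ)\#_\gamma(Z^*A^pZ)\bigr)^{1/p}\Bigr\}.
\]
The first trace is convex by (a). The second is jointly concave by (b), because $0<\gamma\le1$. So $\Tr G_p$ is a
maximum of jointly convex functions.

Conversely, assume that $\Tr G_p$ is jointly convex. By (c) it remains to show that $\alpha\le2$. Convexity and
homogeneity in the second variable give, for $A>0$ and $B_1,B_2\ge0$,
\[
\Tr G_p(A,B_1+B_2)\le2^{\alpha-1}\{\Tr G_p(A,B_1)+\Tr G_p(A,B_2)\}.
\]
Take $A=\diag(1,\eps)$, $B_1=ff^*$ with $f=(1,\eps^{p/2})$, and $B_2=\mu e_2e_2^*$, where $\mu=\eps^{\gamma/\alpha}$.
By \eqref{F-rank1} the right-hand side is bounded as $\eps\searrow0$. The matrix $B:=B_1+B_2$ tends to $e_1e_1^*$ and
has determinant $\mu$, so Lemma \ref{L-loc}(1) applies with $w=e_2$. Since $|v''|\asymp\eps^{p/2}$ by \eqref{F-v}, we
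get $\eps^{p/2}=O(\mu^p)$. This means $\gamma/\alpha\le1/2$, that is, $\alpha\le2$.
\end{proof}

By the equivalence of joint convexity and monotonicity \cite[Theorem 5.3]{H}, for $\alpha>1$ the R\'enyi type
divergence $\frac1{\alpha-1}\log(\Tr G_{\alpha,p}(A,B)/\Tr B)$ is monotone under CPTP maps exactly in the range of
Theorem \ref{T-convex}.

For $SG$ with $p=1$, the next theorem is contained in \cite[Proposition 5.19]{H}; see also \cite{LVHD,VSO}.

\begin{theorem}\label{T-concave}
Let $0<\alpha<1$, $p>0$ and $\cM\in\{SG,\tSG\}$. Then $\Tr\cM_{\alpha,p}$ is jointly concave if and only if
$\alpha=1/2$ and $p\le1$.
\end{theorem}

\begin{proof}
For $\alpha=1/2$ we have $\Tr\cM_{\alpha,p}=\Tr R_{1/2,2p}$, and (d) applies. So it suffices to show that joint
concavity forces $\alpha=1/2$. A jointly concave and positively homogeneous function is superadditive. Being also
nonnegative and continuous, $\Tr\cM_p$ is then nondecreasing in each variable.

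For $\cM=SG$, let $v=(1,1)/\sqrt2$ and put
\[
F(\delta,\nu):=\Tr SG_p\bigl(\diag(1,\delta),\,vv^*+\nu(I-vv^*)\bigr),\qquad\delta,\nu>0.
\]
As $F$ is nondecreasing in both variables, its two iterated limits at $(0,0)$ are both equal to $\inf F$. By
\eqref{F-rank1} and transposition,
\[
\lim_{\nu\searrow0}F(\delta,\nu)=\Bigl(\frac{1+\delta^p}2\Bigr)^{\beta/p},\qquad
\lim_{\delta\searrow0}F(\delta,\nu)=\Bigl(\frac{1+\nu^p}2\Bigr)^{\alpha/p}.
\]
Hence $2^{-\beta/p}=2^{-\alpha/p}$, so $\alpha=1/2$.

For $\cM=\tSG$, take $A=\diag(x^{1/p},1)$ and $B=vv^*$, where $v$ is a unit vector with $|v_1|^2/|v_2|^2=s$. By
\eqref{F-rank1}, the function $(sx^{2\beta}+1)(sx+1)^{-\beta}$ must be nondecreasing in $x>0$ for every $s>0$. Its
logarithmic derivative gives
\[
\frac{2sx^{2\beta}}{sx^{2\beta}+1}\ge\frac{sx}{sx+1}.
\]
With $s=1/x$ this says that $x^{2\beta-1}\ge1/3$ for all $x>0$. Hence $\beta=1/2$.
\end{proof}

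\section{Concluding remarks}\label{Sec-5}

(1)\enspace
Theorem \ref{T-main} settles Problems 3.5, 3.8, 3.12 and 3.20 of \cite{H}, and Theorems \ref{T-convex} and
\ref{T-concave} settle Problems 5.18 and 5.20. By the continuity result \cite[Proposition 2.1]{H}, the log-majorizations
in the tables extend to positive semidefinite $A,B$ such that the support of $A$ contains that of $B$.

(2)\enspace
For $(G,G)$ with $\alpha>2$, and for $(SG,SG)$ with $0<\alpha<1$ and $\alpha\ne1/2$, the set of admissible ratios
consists of an interval and the isolated point $1$. The intervals are those obtained in \cite{H19} and
\cite[Proposition 3.10]{H} by passing through a R\'enyi mean. Lemma \ref{L-dil} explains why this indirect argument
loses nothing.

(3)\enspace
In the version of \cite{H} that we used, Proposition 3.13(3) states the entry $(SG,G)$ for $\alpha>1$ with
$\max\{2,\frac\alpha{\alpha-1}\}$, while its proof gives the minimum. Table \ref{Tab-2} shows that the minimum is the
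correct bound.

(4)\enspace
It is asked in \cite[Section 6(2)]{H} whether a trace inequality between two of these means can hold on $\bM_n^{++}$
without the corresponding log-majorization. By Theorem \ref{T-main} this is impossible for $n\ge4$. It is also
impossible for $n=3$, except perhaps for $(SG,\tSG)$ with $\alpha>2$. We have not determined the admissible ratios for
this one entry in size $3$. Nor have we determined the tables for $2\times2$ matrices alone, where the ranges may be
larger.

\appendix

\section{Optimality of a Furuta inequality with negative powers}\label{Sec-A}

Let $0<t<p\le1/2$. It is known (see \cite{FFK,Ta}) that $A\ge B>0$ implies
\begin{align}\label{F-neg}
(A^{-t/2}B^pA^{-t/2})^s\le A^{(p-t)s}\qquad\mbox{for }0\le s\le\frac{2p-t}{p-t}.
\end{align}
Proposition \ref{P-large} for $\alpha>2$ corresponds to $p=1/\alpha$ and $t=1/(2\alpha-1)$. The best possibility of
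this range of $s$ for $p<1/2$ is the open problem on the ``mysterious delta zone'' discussed by Furuta, Yamazaki and
Yanagida \cite{FYY}. We are not aware of an earlier solution. The idea of Example \ref{E-34} shows that the range
cannot be enlarged.

\begin{proposition}
Let $0<t<p$ and $s>0$. If the inequality in \eqref{F-neg} holds for all $A,B\in\bM_3^{++}$ with $A\ge B$, then
$(p-t)s\le2p-t$.
\end{proposition}

\begin{proof}
The inequality extends to singular $B\le A$, by applying it to $(1-\delta)B+\delta A$ and letting $\delta\searrow0$.
For $0<\eps<1$ let
\[
A:=A_1\oplus\eps,\quad A_1:=\begin{bmatrix}2&1\\1&2\end{bmatrix},\qquad
B:=e_1e_1^*+\eps zz^*,\quad z:=\frac{e_2+e_3}{\sqrt2}.
\]
Then $B\le\diag(1,\eps,\eps)\le A$ and $B^p=e_1e_1^*+\eps^pzz^*$. Put $M:=A^{-t/2}B^pA^{-t/2}$ and
$f_i:=A_1^{-t/2}e_i$ for $i=1,2$. In block form,
\[
M_{11}=f_1f_1^*+\tfrac12\eps^pf_2f_2^*,\qquad M_{21}=\tfrac12\eps^{p-t/2}f_2^*,\qquad M_{22}=\tfrac12\eps^{p-t}.
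\]
So $M\to f_1f_1^*\oplus0$ as $\eps\searrow0$. Since $\<f_2,f_1\>=(3^{-t}-1)/2\ne0$, formula \eqref{F-v} applied to $M$
shows that a unit top eigenvector $v$ of $M$ has $|v_3|\asymp\eps^{p-t/2}$. Therefore
\[
\eps^{(p-t)s}\ge\<e_3,M^se_3\>\ge\|M\|^s|v_3|^2\asymp\eps^{2p-t},
\]
and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
T. Ando and F. Hiai, Log majorization and complementary Golden--Thompson type inequalities,
{\it Linear Algebra Appl.} {\bf 197/198} (1994), 113--131.

\bibitem{Ar}
H. Araki, On an inequality of Lieb and Thirring, {\it Lett. Math. Phys.} {\bf 19} (1990), 167--170.

\bibitem{CL}
E. A. Carlen and E. H. Lieb, A Minkowski type trace inequality and strong subadditivity of quantum entropy II:
convexity and concavity, {\it Lett. Math. Phys.} {\bf 83} (2008), 107--126.

\bibitem{DTV}
T. H. Dinh, T.-Y. Tam and T. D. Vuong, A new weighted spectral geometric mean and properties,
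{\it Electron. J. Linear Algebra} {\bf 40} (2024).

\bibitem{FP}
M. Fiedler and V. Pt\'ak, A new positive definite geometric mean of two positive definite matrices,
{\it Linear Algebra Appl.} {\bf 251} (1997), 1--20.

\bibitem{FFK}
M. Fujii, T. Furuta and E. Kamei, Complements to the Furuta inequality,
{\it Proc. Japan Acad. Ser. A} {\bf 70} (1994), 239--242.

\bibitem{Fu}
T. Furuta, $A\ge B\ge0$ assures $(B^rA^pB^r)^{1/q}\ge B^{(p+2r)/q}$ for $r\ge0$, $p\ge0$, $q\ge1$ with
$(1+2r)q\ge p+2r$, {\it Proc. Amer. Math. Soc.} {\bf 101} (1987), 85--88.

\bibitem{FYY}
T. Furuta, T. Yamazaki and M. Yanagida, On a conjecture related to Furuta-type inequalities with negative powers,
{\it Nihonkai Math. J.} {\bf 9} (1998), 213--218.

\bibitem{GT}
L. Gan and T.-Y. Tam, Inequalities and limits of weighted spectral geometric mean,
{\it Linear Multilinear Algebra} {\bf 72} (2024), 261--282.

\bibitem{H13}
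F. Hiai, Concavity of certain matrix trace and norm functions, {\it Linear Algebra Appl.} {\bf 439} (2013),
1568--1589.

\bibitem{H19}
F. Hiai, Log-majorization related to R\'enyi divergences, {\it Linear Algebra Appl.} {\bf 563} (2019), 255--276.

\bibitem{H}
F. Hiai, Log-majorizations between quasi-geometric type means for matrices, arXiv:2510.04691.

\bibitem{KS}
M. Kian and Y. Seo, Norm inequalities related to the matrix geometric mean of negative power,
{\it Sci. Math. Jpn.} (2018).

\bibitem{LVHD}
C. T. Le, T. K. Vu, M. T. Ho and T. H. Dinh, A weighted spectral quantum fidelity, arXiv:2605.17167.

\bibitem{LL}
H. Lee and Y. Lim, Metric and spectral geometric means on symmetric cones,
{\it Kyungpook Math. J.} {\bf 47} (2007), 133--150.

\bibitem{SWY}
Y. Seo, S. Wada and T. Yamazaki, On the Ando--Hiai property for spectral geometric means, arXiv:2512.22807.

\bibitem{Ta}
K. Tanahashi, The Furuta inequality with negative powers, {\it Proc. Amer. Math. Soc.} {\bf 127} (1999), 1683--1692.

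\bibitem{VSO}
T. D. Vuong, H. Shudo and H. Osaka, Alternative-mean trace divergences: geometry, data processing, and barycenters,
arXiv:2609.00034.

\bibitem{Zh}
H. Zhang, From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture,
{\it Adv. Math.} {\bf 365} (2020), 107053.

\end{thebibliography}

\end{document}
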